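# Sharp Bending Laws for Large Time Front Speeds in Periodic Incompressible Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin and Yu showed that in a two dimensional periodic incompressible flow of amplitude $A$, the front speeds of the G-equation, the F-equation and the reaction-diffusion-advection (RDA) equation are sublinear in $A$ simultaneously. We make this theorem quantitative for every smooth flow, with no condition on its stagnation points or on the size of its eddies. When all directions bend, the G and F speeds both equal $(d(p)+o(1))A/\log A$, where $d(p)$ is given explicitly by the heteroclinic cycles of the flow. The RDA speed is then at most $A^{1/4+o(1)}$. We also settle the two problems that Xin and Yu left open for the viscous F-equation. Its effective Hamiltonian $\kappa_A$ is asymptotic to a positive multiple of $A/\log A$ in every nondegenerate cellular flow. In each dimension $n\ge3$ there is a smooth incompressible flow for which $\kappa_A/A$ has no limit.

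## 1 Introduction

Stirring makes a flame travel faster, but the gain need not be proportional to the intensity of the stirring. Sublinear growth of the speed is called *bending*. We study its precise form in three standard models. The flow is $AV(x)$, where $V$ is smooth, $\mathbb Z^n$-periodic, divergence free and of mean zero. All physical constants are set to one.

• **(G-equation).** The front speed of $G_t+AV\cdot DG+|DG|=0$ in the direction $p$ is
$$\alpha_A(p)=\inf_{\phi\in C^1(\mathbb T^n)}\max_{\mathbb T^n}\{|p+D\phi|+AV\cdot(p+D\phi)\}.\tag{1.1}$$

• **(F-equation).** In the model of Majda and Souganidis [MS], with a KPP reaction $f$, the effective Hamiltonian and the front speed are
$$\beta_A(p)=\inf_{\phi\in C^1(\mathbb T^n)}\max_{\mathbb T^n}\{|p+D\phi|^2+AV\cdot(p+D\phi)\},\qquad \gamma_A(p)=\inf_{s>0}\frac{f'(0)+\beta_A(sp)}{s}.\tag{1.2}$$

• **(Viscous F-equation and RDA).** Let $\kappa_A(p)$ be the number for which
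$$-\Delta S+|p+DS|^2+AV\cdot(p+DS)=\kappa_A(p)\tag{1.3}$$
has a periodic solution. The KPP front speed of the RDA equation is $c_p^*(A)=\inf_{s>0}(f'(0)+\kappa_A(sp))/s$.

For $n=2$, the main theorem of Xin and Yu [XY1, Theorem 3.3, with Theorems 3.1 and 4.1] is a dichotomy; see also [XY3]. If $\dot x=V(x)$ has a periodic orbit on $\mathbb T^2$ with rotation vector $Q\neq0$, the five quantities above grow linearly when $p\cdot Q\ne0$ and are bounded when $p\cdot Q=0$. Otherwise

**(B)** every periodic orbit has rotation vector zero,

and all five are $o(A)$. The theorem gives no rate in this case.

Several rates are known under further assumptions.

- For the standard cellular flow, the sharp asymptotics of the G and F speeds are in [XY2].
- The closest general result is due to Jing, Xin and Yu [JXY]. For Lipschitz flows with bounded swirl sizes, they exclude growth of $\alpha_A$ strictly between $A/\log A$ and $A$.
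- The RDA speed has order $A^{1/4}$ in nondegenerate cellular flows [NR, Ko, RZ].

Two problems on $\kappa_A$ are posed in [XY1, Remark 4.1]. The first is to find its growth law in the cellular flow. Haynes and Vanneste [HV] predicted a multiple of $A/\log A$ by formal matched asymptotics. The second is whether $\kappa_A/A$ converges when $n\ge3$, as $c_p^*(A)/A$ always does [Zl]. Such limits of principal eigenvalues exist under hyperbolicity assumptions [Ki]. They can fail for compressible $C^{0,1}$ drifts on an interval [Zh].

**Outline of the paper.**

**Section 2:** For every smooth flow satisfying (B), we compute the limits of $\alpha_A$, $\beta_A$ and $\gamma_A$ on the scale $A/\log A$. We also bound $\kappa_A$ on that scale and prove $c_p^*(A)\le A^{1/4+o(1)}$ (Theorem 2.1). We need more regularity than [JXY]. In return, no bound on swirl sizes is assumed and the constant is exact.

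**Section 3:** For nondegenerate flows satisfying (B), we prove $\kappa_A(p)\sim K(p)A/\log A$ with $K(p)>0$ (Theorem 3.1). This solves the first problem.

**Section 4:** We answer the second problem in the negative for every $n\ge3$ (Theorem 4.1).

**Appendix:** We collect the control and probabilistic bounds used in the proofs.

**Assumptions and notations.**

(1) $L=\log A$. Constants $c,C>0$ may depend on $V$, $p$ and $f$.

(2) For $n=2$ we write $V=D^\perp H=(-H_{x_2},H_{x_1})$ with $H\in C^\infty(\mathbb T^2)$, and we set $\lambda(x)=\sqrt{(-\det DV(x))_+}$.

(3) Curves in $\mathbb T^n$ are identified with their lifts. The *displacement* of $\xi:[0,t]\to\mathbb R^n$ is $[\xi]=\xi(t)-\xi(0)$. A *loop* is a curve with $[\xi]\in\mathbb Z^n$.

(4) A *$\delta$-path* is a Lipschitz curve with $\int|\dot\xi-V(\xi)|\le\delta$. For $n=2$, the total variation of $H$ along it is at most $C\delta$.

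## 2 Sharp Growth Laws for the G-equation, F-equation and RDA

Throughout this section, $n=2$.

**Definition 2.1.** A *saddle* is a zero $q$ of $V$ with $\lambda(q)>0$. An *edge* is a nonconstant orbit in $\mathbb T^2$ that tends to a saddle in each time direction. A *cycle* $\Gamma$ is a finite closed chain of edges $q_1\to\dots\to q_m\to q_1$, repetitions allowed. Let $k(\Gamma)\in\mathbb Z^2$ be its displacement, and put
$$\tau(\Gamma)=\sum_{i=1}^m\frac1{\lambda(q_i)},\qquad d(p)=\sup_\Gamma\frac{(p\cdot k(\Gamma))_+}{\tau(\Gamma)}.\tag{2.1}$$
If there is no cycle, $d(p)=0$.

**Theorem 2.1.** *Assume (B) and let $|p|=1$. Then $d(p)<\infty$, and:*

*(i)* $\displaystyle\lim_{A\to\infty}\frac{\log A}{A}\alpha_A(p)=\lim_{A\to\infty}\frac{\log A}{A}\gamma_A(p)=d(p)$;

*(ii)* $\displaystyle\limsup_{A\to\infty}\frac{\log A}{A}\kappa_A(p)\le\lim_{A\to\infty}\frac{\log A}{A}\beta_A(p)=2d(p)$;

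*(iii) $c_p^*(A)\le C_\eta A^{1/4+\eta}$ for all $\eta>0$ and $A\ge1$.*

Together with the dichotomy of [XY1], this gives the following.

**Corollary 2.1.** *For every smooth two dimensional flow and every direction, one of two things happens. Either all five quantities grow linearly, or $\alpha_A,\beta_A,\gamma_A,\kappa_A\le CA/\log A$ and $c_p^*(A)\le A^{1/4+o(1)}$. Under (B), the G and F speeds have order $A/\log A$ exactly when some cycle has $p\cdot k(\Gamma)>0$. In that case $\gamma_A/\alpha_A\to1$.*

**Example 2.1.** For $H=\sin2\pi x_1\sin2\pi x_2$, every saddle has $\lambda=4\pi^2$. The edges have length $1/2$ and are alternately horizontal and vertical. Hence $d(p)=\pi^2(|p_1|+|p_2|)$, which is the law of [XY2] after rescaling. By [NR], this flow also shows that the exponent $1/4$ in (iii) is optimal.

The proof of Theorem 2.1 rests on four lemmas.

### 2.1 Local Behavior of $\delta$-Paths

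Near a saddle $q$, the Morse lemma gives coordinates $(u,v)$ in which
$$H=H(q)+uv,\qquad V=\mu(u,v)\,(u,-v),\qquad \mu(0,0)=\lambda(q).$$
Write $B_r=\{|u|,|v|\le r\}$. Fix $r=r(q)$ so that these formulas hold on $B_{3r}$ with $\mu\ge\lambda(q)/2$. A *passage* is a piece of a curve from its entry into $B_r$ until $|u|=r$. If $H-H(q)$ does not vanish during a passage, then $u$ and $v$ keep their signs. In that case the sign of $H-H(q)$ decides which way the curve turns.

**Lemma 2.1.** *Let a continuous curve $(u,v):[0,t]\to B_{2r}$ stay within distance $\delta$ of a $\delta$-path, with $\delta$ small and $\delta t\le1$. Then $|v|\le|v(0)|+C\delta$, and*
$$|u(t)|\le Ce^{\lambda(q)t}(|u(0)|+\delta),\tag{2.2}$$
$$\min_{[0,t]}|H-H(q)|\le C(e^{-\lambda(q)t}+\delta^2).\tag{2.3}$$

*Proof.* By variation of constants,
$$u(s)=e^{-\int_s^t\mu}\,u(t)+O(\delta),\qquad v(s)=e^{-\int_0^s\mu}\,v(0)+O(\delta),$$
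with $\mu$ evaluated on the $\delta$-path. Thus $\int_0^t(|u|+|v|)\le C$, and so $\int_0^t|\mu-\lambda(q)|\le C$. Take $s=0$ to get (2.2) and $s=t/2$ to get (2.3). ∎

**Lemma 2.2.** *Fix $M,\theta>0$, let $\delta\to0$, and put $\ell=\log(1/\delta)$. Let $\xi,\xi'$ be $\delta^\theta$-paths on $[0,t]$, with $t\le M\ell$ and $|\xi(0)-\xi'(0)|\le\delta^\theta$. If*
$$\operatorname{length}(\xi)+\int_0^t\lambda(\xi)=o(\ell),$$
*then $\sup|\xi-\xi'|\le\delta^{\theta/2}$ for small $\delta$.*

*Proof.* The matrix $DV(x)$ is traceless, so $\|e^{aDV(x)}\|\le(1+Ca)e^{a\lambda(x)}$ for $a>0$. Given $\eta>0$, choose $a$ large and then $\rho$ small. On a time interval of length $a$ in which $\xi$ travels at most $\rho$, the propagator of $\dot y=DV(\xi)y$ then has norm at most $\exp(\eta a+\int\lambda(\xi))$.

Cut any subinterval of $[0,t]$ into intervals of length $a$ and a remainder. All but $1+\operatorname{length}(\xi)/\rho$ of them are of the kind just described. Each of the others contributes at most $e^{Ca}$. As $\eta$ is arbitrary, all forward propagators have norm at most $\delta^{-o(1)}$.

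By Duhamel's formula, $m(s)=\sup_{[0,s]}|\xi-\xi'|$ satisfies
$$m\le\delta^{-o(1)}(3\delta^\theta+CM\ell\,m^2).$$
The claim follows by continuity in $s$. ∎

Fix $c_1>0$ so small that, whenever $V(z)\ne0$, the ball $O_z$ of radius $10c_1|V(z)|$ about $z$ embeds in $\mathbb T^2$ and satisfies $|V-V(z)|\le|V(z)|/2$ on it. We will use the following flow box property.

**(F)** In $O_z$, the coordinate $x\cdot V(z)/|V(z)|$ increases along orbits at rate at least $|V(z)|/2$. This coordinate and $H(x)$ together determine $x$.

**Lemma 2.3.** *If $\sigma$ is a nonconstant, nonperiodic orbit, then $V(\sigma(t))\to0$ as $t\to\infty$. Moreover, either $\sigma$ tends to a saddle or $\lambda(\sigma(t))\to0$.*

*Proof.* By (F), an orbit that accumulates at a point where $V\ne0$ is periodic. So the limit set of $\sigma$ is a connected set of zeros. Saddles are isolated zeros, and $\lambda=0$ at every other zero. ∎

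### 2.2 The Displacement of a Long $\delta$-Path

Define $d_N(p)$ as in (2.1), using only cycles with $|k(\Gamma)|\le N$. It is finite because $\tau(\Gamma)\ge1/\max\lambda$.

**Lemma 2.4.** *Assume (B). There is $N=N(V)$ such that, as $\delta\to0$ and with $\ell=\log(1/\delta)$, all $\delta$-paths of duration $T=\ell^4$ satisfy*
$$p\cdot[\xi]\le(d_N(p)+o(1))\,T/\ell.$$

*Proof.* **Step 1: projection onto a level set.** Let $h=H(\xi(0))$. Let $\Phi_s$ be the flow of $DH/\max(|DH|^2,T^{-2})$. This field is bounded by $T$ and has Lipschitz constant at most $CT^2$.

Replace $\xi(t)$ by $\Phi_{h-H(\xi(t))}(\xi(t))$. Since $H(\xi)$ has variation at most $C\delta$, the change has size at most $C\delta T$ and total variation at most $C\delta T^3$. So we may assume that $\xi$ is a $\delta'$-path, with $\delta'=C\delta T^3=\delta^{1-o(1)}$, and that
$$H(\xi)=h\quad\text{whenever } |V(\xi)|\ge2/T.\tag{2.4}$$

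**Step 2: cutting into loops.** Fix $c_0>0$ so that every $\frac12$-path of duration at most $c_0$ has displacement less than one. We apply two operations.

- If the path visits the same point of $\mathbb T^2$ at two times at least $c_0$ apart, remove the loop between them.
- If a loop can be split at a double point into two loops, each of duration at least $c_0$, split it.

The process stops after finitely many operations. It leaves one residual path and finitely many loops, which we call *reduced*. Their durations add up to $T$ and their displacements add up to $[\xi]$. Each piece is a $\delta'$-path satisfying (2.4).

We claim that each piece satisfies
$$|\{s:|V(\xi(s))|\ge w\}|\le Cw^{-2}\qquad\text{for }4/T\le w\le1.\tag{2.5}$$
Cover $\{|V|\ge w\}$ by $Cw^{-2}$ balls of radius $c_1w$ whose centers $z$ satisfy $|V(z)|\ge w$. Suppose the piece lies in one such ball at times $s$ and $s'$. For the residual path, we discard the last $5c_1$ units of time.

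During the next $5c_1$ units of time after $s$ or $s'$, the piece stays in $O_z$. By (F) and (2.4), starting from one of the two positions it passes exactly through the other within that time. Since no further operation is possible, $|s-s'|\le c_0+5c_1$, measured cyclically for a loop. So the time spent in each ball is bounded, which proves (2.5).

Take $w=T^{-1/3}$. The residual path then has displacement at most $wT+Cw^{-2}=o(T/\ell)$.

**Step 3: reduced loops have bounded displacement.** Consider a reduced loop with displacement $k\ne0$.

First, $k$ is primitive. We use Hopf's chord theorem [Ho]: a compact connected plane set containing two points that differ by $k$ also contains two points that differ by $k/m$, for each integer $m\ge1$. If $k=mk'$ with $k'\in\mathbb Z^2$ and $m\ge2$, the loop therefore splits into loops with displacements $\pm k'$ and $(m\mp1)k'$. Both are nonzero, so both loops last longer than $c_0$. This is impossible for a reduced loop.

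Second, for small $\delta$ the loop contains no zero $z$ of $V$ with $\det DV(z)=0$. At such a zero $DV(z)^2=0$. Starting the loop at $z$, Duhamel's formula gives $m\le CT(\delta'+Tm^2)$ for $m(s)=\sup_{[0,s]}|\xi-z|$. Hence $m\le CT\delta'<1$, contrary to $k\ne0$.

Now suppose that reduced loops with $|k|\to\infty$ exist along a sequence $\delta\to0$. Their displacements are primitive, so two of them are linearly independent. These two loops meet only nondegenerate zeros, which are isolated. We can therefore perturb them into closed curves $\sigma_1,\sigma_2$ in the same homology classes that avoid all zeros. Fix $w>0$ such that $|V|\ge w$ on a neighborhood of $\sigma_1\cup\sigma_2$.

The lifts of $\sigma_1$ and $\sigma_2$ cut the plane into sets of bounded diameter. So a $\delta'$-path with displacement $k$ spends time at least $c|k|-C$ in $\{|V|\ge w\}$. This contradicts (2.5). Hence $|k|\le N(V)$ for all small $\delta$.

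**Step 4: reduced loops are slow.** Fix $\eta>0$. It remains to prove that, for small $\delta$, every reduced loop of duration $t$ and displacement $k$ satisfies
$$p\cdot k\le(d_N(p)+\eta)\,t/\ell.\tag{2.6}$$
Suppose that loops $\xi=\xi_\delta$ violate this along a sequence $\delta\to0$. We pass to subsequences freely. By Step 3 we may take $k\ne0$ fixed, and then $t\le M\ell$ for some $M$. Extend $\xi$ by $\xi(s+t)=\xi(s)+k$. By (2.5), one period has length $o(\ell)$.

*(a) The loop lies very near the level of a saddle.* Suppose that $\int_0^t\lambda(\xi)=o(\ell)$. Since $k\ne0$, we can start the loop at a point $z$ with $|V(z)|\ge c/\ell$. By Lemma 2.2, the orbit of $z$ comes within $\delta^{1/4}$ of $z+k$. By (F) it passes through $z+k$, which contradicts (B). Hence $\int_0^t\lambda(\xi)\ge\theta_0\ell$ for some $\theta_0>0$.

Only finitely many saddles have $\lambda\ge\theta_0/(4M)$. For small $w$, we have $\lambda\le\theta_0/(2M)$ on the part of $\{|V|\le w\}$ outside their boxes $B_{r/2}$. By (2.5), the loop spends time at least $c\ell$ in the box $B_{r/2}$ of one saddle $q$.

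Again by (2.5), the loop crosses $B_r\setminus B_{r/2}$ a bounded number of times per period. So a single stay in $B_r$ lasts at least $c\ell$. By (2.3), there is $\theta\in(0,\frac14)$ such that
$$|H(\xi)-H(q)|\le\delta^{2\theta}\quad\text{on the whole loop}.\tag{2.7}$$

*(b) The loop follows a cycle.* Let time $0$ be the end of that passage. By (2.7), $\xi(0)$ is within $\delta^\theta$ of the point $\sigma(0)=(\pm r,0)$ of an outgoing separatrix $\sigma$.

Suppose that $\sigma$ does not tend to a saddle. Lemmas 2.3 and 2.2 then give $\xi(t)-\sigma(t)\to0$. But $t\to\infty$, so $V(\sigma(t))\to0$, whereas $V(\xi(t))=V(\xi(0))\to V(\sigma(0))\ne0$. This is a contradiction.

Thus $\sigma$ is an edge, ending at a saddle $q'$ with $H(q')=H(q)$. The loop reaches the box of $q'$ in bounded time. By (2.2) and (2.7), its passage there lasts at least $\theta\ell/\max\lambda$. The passage ends within $\delta^\theta$ of an outgoing separatrix of $q'$, and the argument repeats.

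After boundedly many repetitions the time exceeds $t$. So on $[0,t]$ the loop follows a fixed finite chain of edges, with error $o(1)$. Since $\xi(t)\to\sigma(0)+k$, the edges traversed before time $t$ form a cycle $\Gamma$ with $k(\Gamma)=k$.

*(c) Each passage takes the full time.* Suppose that $H(\xi)-H(q)$ never vanishes, say it is positive. At each saddle, $\Gamma$ then turns in the same way as the level curves just above $H(q)$. Those level curves follow $\Gamma$ all the way around and close up with displacement $k$. This contradicts (B).

Therefore $|H(\xi)-H(q)|\le C\delta'$ on the loop. By (2.2), $t\ge(\tau(\Gamma)-o(1))\ell$. The failure of (2.6) now gives $p\cdot k(\Gamma)\ge(d_N(p)+\eta)\tau(\Gamma)$, contrary to the definition of $d_N$. ∎

**Proof of Theorem 2.1 (i) and (ii).** Apply Lemma 2.4 with $\delta=A^{-1/2}L^{13}$, so that $\ell=(\frac12+o(1))L$. By (5.2), (5.3) and (5.5),
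$$\beta_A(p),\ \kappa_A(p)\le(2d_N(p)+o(1))\,A/L.\tag{2.8}$$
We have $\beta_A(sp)=s^2\beta_{A/s}(p)$. Taking $s=L^2/A$ in (1.2) therefore gives
$$\gamma_A(p)\le(d_N(p)+o(1))\,A/L.\tag{2.9}$$

For the lower bound, fix a cycle $\Gamma$ and follow its edges. On entering the box of a saddle $q$, add $\pm c/A$ to $\dot u$ for a short fixed time, with the sign that selects the next edge. Now $|H-H(q)|$ is comparable to $c/A$. By (2.3) with $\delta=0$, the free motion reaches $|u|=r$ within time $L/\lambda(q)+C$. At that moment $|v|\le Cc/A$, and we steer $v$ to zero in a short fixed time.

For small $c$, this gives a loop with $|\dot\xi-V(\xi)|\le1/A$, displacement $k(\Gamma)$ and duration at most $\tau(\Gamma)L+C_\Gamma$. By (5.1),
$$\liminf_{A\to\infty}\alpha_A(p)L/A\ge d(p).\tag{2.10}$$

Finally, as in [XY1, Lemma 3.1], the inequality $|y|^2\ge2a|y|-a^2$ gives
$$\beta_A\ge2a\,\alpha_{A/(2a)}-a^2\qquad(a>0).$$
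With $a=\sqrt{f'(0)}$ we get $\gamma_A\ge2a\,\alpha_{A/(2a)}$. Together with (2.9) and (2.10), this proves $d=d_N<\infty$ and (i). With $a=\sqrt A/L$ we get $\beta_A\ge(2d-o(1))A/L$. Together with (2.8), this proves (ii). ∎

### 2.3 The RDA Speed

Let $\mathcal F$ be a finite set of regular values of $H$. Under (B), each component of $H^{-1}(\mathcal F)$ bounds a closed disc in $\mathbb T^2$. Any two such discs are nested or disjoint. Let $\Omega_{\mathcal F}$ be the complement of their union. It is a torus with finitely many holes, so it is connected. Hence $H(\Omega_{\mathcal F})$ lies in a single component of $\mathbb R\setminus\mathcal F$.

**Proof of Theorem 2.1 (iii).** Let $\chi$ be a periodic solution of $-\Delta\chi+AV\cdot D\chi=AV\cdot p$. Ryzhik and Zlatoš [RZ, Theorem 1.1] proved that in two dimensions
$$c_p^*(A)\le C(1+\|D\chi\|_2^2)^{1/2},$$
with $C$ depending only on $f'(0)$. Suppose that $\phi$ and $J$ are periodic and $V\cdot(p+D\phi)=\operatorname{div}J$. Testing the equation with $\chi+\phi$ gives
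$$\|D\chi\|_2\le2\|D\phi\|_2+A\|J\|_2.\tag{2.11}$$

**Step 1: short level sets.** Let $a=1/A$, and fix an integer $m\ge2$. We use polynomial approximation in the manner of Yomdin [Yo]. Divide each coordinate line into intervals of length about $a^{1/m}$. On each interval, $H$ differs from its Taylor polynomial of degree $m-1$ by a function whose size and variation are $O(a)$. The polynomial has at most $m$ monotone pieces. Summing over the intervals gives
$$\int_{\{h\le H\le h+a\}}|DH|\le C_ma^{1-1/m}\quad\text{for every }h.$$
By the coarea formula and Sard's theorem, every interval of length $a$ contains a regular value whose level set has length at most $C_mA^{1/m}$.

Choose a finite grid $\mathcal F$ of such values, with gaps at most $2a$, extending beyond the range of $H$. Then $H$ oscillates by at most $2a$ on $\Omega=\Omega_{\mathcal F}$. The holes $D_i$ of $\Omega$ have total perimeter at most $P=C_mA^{1/m}$.

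**Step 2: an approximate first integral.** Pick $x_i\in D_i$. Put $\phi=-p\cdot(x-x_i)$ in $D_i$, using a lift of $D_i$, and $\phi=0$ in $\Omega$. Then $|\phi|\le P$, and $\phi$ has total variation at most $CP^2$. Hence
$$\|\phi(\cdot-y)-\phi\|_2^2\le CP^3|y|.\tag{2.12}$$
Since $V$ is tangent to each $\partial D_i$,
$$V\cdot p+\operatorname{div}(V\phi)=\mathbf 1_\Omega\,V\cdot p=p\cdot D^\perp\tilde H.$$
Here $\tilde H$ is continuous, equals $H$ in $\Omega$, and is constant in each $D_i$. So the right side is $\operatorname{div}J_0$ with $|J_0|\le2a$.

**Step 3: smoothing.** Let the subscript $\rho$ denote convolution with a radial mollifier $\omega_\rho$ at scale $\rho=A^{-1/2}$. Then
$$V\cdot(p+D\phi_\rho)=\operatorname{div}\big((J_0)_\rho+V\phi_\rho-(V\phi)_\rho\big)+p\cdot D^\perp(H-H_\rho).$$
Following Constantin, E and Titi [CET], write
$$V\phi_\rho-(V\phi)_\rho=\int\omega_\rho(y)\big(V-V(\cdot-y)\big)\big(\phi(\cdot-y)-\phi\big)\,dy+\phi\,(V-V_\rho).$$
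We have $|V-V_\rho|+|H-H_\rho|\le C\rho^2$. By (2.12), we may apply (2.11) to $\phi_\rho$ with
$$\|D\phi_\rho\|_2\le CP^{3/2}\rho^{-1/2},\qquad\|J\|_2\le CP^{3/2}\rho^{3/2}.$$
Thus $c_p^*(A)\le C_mA^{1/4+3/(2m)}$, and $m$ is arbitrary. ∎

## 3 Exact Growth Law of the Viscous F-equation

In this section $n=2$, (B) holds, and all zeros of $V$ are nondegenerate. The flow of Example 2.1 is the basic case.

Let $\mathcal F$ consist of the critical values of $H$ shifted by $\pm a$, with $a$ small. The set $\Omega_{\mathcal F}$ is not an annulus, so it contains a critical point. Normalize $H$ to vanish there. Then $\Omega_{\mathcal F}$ deformation retracts onto $\mathcal N=\Omega_{\mathcal F}\cap\{H=0\}$.

So $\mathcal N$ is a finite connected graph of saddles and edges that carries all of $H_1(\mathbb T^2)$. Its lift cuts the plane into cells of bounded diameter. Each saddle has two incoming and two outgoing edges, so $\mathcal N$ is strongly connected.

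For an edge $e$ of $\mathcal N$ ending at $q$, let $k_e$ be its displacement, and put
$$\tau_e=\frac1{2\lambda(q)},\qquad a_e=2\int_e|V|\,ds\quad(ds=\text{arclength}).$$
Let $e^\pm$ be the edge that follows $e$ along the side where $\pm H>0$.

The maps $e\mapsto e^\pm$ are permutations. Their cycles are limits of periodic orbits, so they have zero displacement. In particular $\sum_ek_e=0$. Now add a large multiple of the sum of all edges to any integer 1-cycle of $\mathcal N$, and take an Euler circuit. This shows that every $k\in\mathbb Z^2$ is the displacement of a cycle in $\mathcal N$. Thus $d(p)>0$ for $p\ne0$.

Using independent standard Gaussians $g_j$, define a Markov chain by
$$z_{j+1}=z_j+\sqrt{a_{e_j}}\,g_j,\qquad e_{j+1}=e_j^{\operatorname{sign}z_{j+1}}.$$
Chains of this type appear in Koralov's work on effective diffusivity [Ko], and the integral operator of [HV] is of the same kind. For noisy heteroclinic networks on logarithmic time scales, see [Ba]. Put
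$$Y_j=\sum_{i<j}k_{e_i},\qquad t_j=\sum_{i<j}\tau_{e_i},\qquad j(t)=\max\{j:t_j\le t\},\qquad M(t)=\sup_{e,z}\mathbb E_{e,z}\,e^{p\cdot Y_{j(t)}}.$$
The Markov property gives $M(t+s)\le CM(t)M(s)$. Hence the limit
$$K(p)=\lim_{t\to\infty}t^{-1}\log M(t)$$
exists.

**Theorem 3.1.** *For every $p\ne0$,*
$$\lim_{A\to\infty}\frac{\log A}{A}\,\kappa_A(p)=K(p),\qquad 0<K(p)\le2d(p).$$

Two lemmas on the chain come first. A third links the chain to the diffusion.

**Lemma 3.1.** *$K(p)>0$ for $p\ne0$.*

*Proof.* We use the entropy bound of Donsker and Varadhan. Let $Q(e,z,z')$ be a positive density of finite mass $|Q|$, under which $(e,z)$ and $(e^{\operatorname{sign}z'},z')$ have the same marginal $\bar Q$. It defines a stationary Markov chain. With $G_e$ the centered Gaussian density of variance $a_e$, set
$$I(Q)=\int Q\log\frac{Q}{\bar Q(e,z)\,G_e(z'-z)}.$$
Comparing the two chains by Jensen's inequality gives
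$$\log\sup_{e,z}\mathbb E_{e,z}\,e^{p\cdot Y_j}\ge\frac j{|Q|}\Big(\int p\cdot k_e\,Q-I(Q)\Big).$$
Also $\mathbb E\,e^{p\cdot Y_j}\le C\sum_{t=0}^{Cj}M(t)$. So it suffices to make the bracket positive.

Under $Q_0$, let $e$ be uniform, and let $(z,z')$ be centered Gaussian with variances $R^2$ and correlation $(1-a_e/R^2)^{1/2}$. The two marginals agree because $e\mapsto e^\pm$ are permutations. We have $\int k_eQ_0=0$ and $I(Q_0)=O(R^{-2})$.

Next take a cycle $\Gamma=(e_i)$ in $\mathcal N$ with $p\cdot k(\Gamma)>0$. Let $I_i$ be $(0,1)$ if $e_i=e_{i-1}^+$, and $(-1,0)$ if $e_i=e_{i-1}^-$. The density
$$Q_1=\sum_i\mathbf 1_{\{e_i\}\times I_i\times I_{i+1}}$$
also has equal marginals. Let $Q=Q_0+(\theta/R)Q_1$ with $0\le\theta\le1$.

On the support of $Q_1$, both $Q_0$ and $\bar Q_0$ are comparable to $1/R$, and $\log(Q_0/(\bar Q_0G_e))=O(R^{-2})$. Therefore
$$\frac{d}{d\theta}I(Q)=\frac1R\int Q_1\log\frac Q{\bar QG_e}=O\Big(\frac{\theta+R^{-2}}R\Big).$$
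The bracket is thus at least $(\theta\,p\cdot k(\Gamma)-C\theta^2)/R-CR^{-2}$. Choose $\theta$ small and then $R$ large. ∎

**Lemma 3.2.** *For large $t$ and each edge $e$, there is an integer $m$ such that, for all $|z|\le1$,*
$$\mathbb E_{e,z}\big[e^{p\cdot Y_m};\ |z_m|<1,\ t_m<t+Ct^{2/3}\big]\ge e^{K(p)t-o(t)}.$$

*Proof.* Let $R=t^{2/3}$. Trajectories with an increment of $z$ larger than $R$ contribute at most $e^{Ct-cR^2}$ to $M(t)$, so they can be ignored. On the others, $|z_j|\le R$ at each change of sign. While the sign is constant, the chain circles one cell, and its displacement stays bounded.

Apply the Markov property at the first change of sign, and sum over the $O(t)$ possible positions of the last one. We find $\bar e$, $|\bar z|\le R$ and $j\ge1$ such that
$$\mathbb E_{\bar e,\bar z}\big[e^{p\cdot Y_j};\ t_j\le t,\ |z_j|\le R,\ |z_1-\bar z|\le R\big]\ge e^{K(p)t-o(t)}.$$
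Let $I$ be a unit interval with endpoint $\bar z$ that lies on one side of $0$. Starting anywhere in $\{\bar e\}\times I$ changes the density of $z_1$ on this event by a factor at least $e^{-CR}$.

From $(e,z)$ the chain can reach $\{\bar e\}\times I$ in a prescribed number $O(R)$ of steps, with probability at least $e^{-CR}$. First steer to a suitable edge by choosing signs, keeping $|z|\le1$. Then move $z$ to $I$ by bounded steps, keeping its sign. A suitable edge exists because $e\mapsto e^\pm$ are permutations.

At the end, bring $z$ back to $(-1,1)$ in $\lceil R\rceil$ steps, again with probability at least $e^{-CR}$. The two added stages change the time and the displacement by $O(R)$. ∎

Let $X$ be the diffusion of the Appendix, and put $Z=\sqrt A\,H(X)$. The *gate* of an edge $e$ is the segment $\{u=\pm1/L\}$ that crosses $e$ in the box of its initial saddle. Start $X$ on a gate and put $S_0=0$. Let $S_{j+1}$ be the first time after $S_j+1$ at which $X$ lies on a gate.

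**Lemma 3.3.** *Let $A\to\infty$. Suppose that $X_0$ lies on the gate of $e$, that $Z_0=O(L^{13})$, and that $Z_0\to z\in[-\infty,\infty]$. Then, for any finite range of $j$, the successive gates and $(Z_{S_j},\,S_j/L,\,X_{S_j}-X_0)$ converge jointly in law to $e_j$ and $(z_j,t_j,Y_j)$.*

*Proof.* By the strong Markov property it suffices to treat one step. By Itô's formula, there is a standard Brownian motion $B$ with
$$Z_t=Z_0+B\Big(2\int_0^t|V(X)|^2\Big)+O(tA^{-1/2}).$$
We work on the event $\mathcal G$ of the Appendix. By Gronwall's inequality, $X$ follows $e$ within distance $A^{-1/3}$ for a time $O(\log L)$, until it reaches $|v|=1/L$ near the final saddle $q$. The argument of $B$ at that time tends to $a_e$. So $Z$ at that time converges in law to $z_1$.

Now run $X$ until $|u|=1/L$, or for a time $L^{3/2}$ if that is shorter. In this stage $|V(X)|\le C/L$, so $Z$ varies by $o(1)$ in probability. Since $z_1\ne0$ almost surely, we have $c\le|Z|\le CL^{13}$ throughout the stage, outside an event of arbitrarily small probability.

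By (2.3) and (2.2), the stage then lasts $L/(2\lambda(q))+O(\log L)$. It ends on the gate of $e^{\operatorname{sign}Z}$. ∎

**Proof of Theorem 3.1.** For the lower bound, let $\mathcal S$ be the part of the gates where $|\sqrt A\,H|\le1$. Lemmas 3.2 and 3.3 allow us to apply (5.4) with the stopping time $S_m\wedge(t+Ct^{2/3})L$. The bound is uniform on $\mathcal S$, because Lemma 3.3 holds along every convergent sequence of initial values. Letting $A\to\infty$ and then $t\to\infty$ gives $\liminf\kappa_AL/A\ge K(p)$.

For the upper bound, fix $t$ and start anywhere. The displacement of $X$ is bounded until $X$ hits $\mathcal N$. From then on, $Z=O(L^{13})$ on $\mathcal G$, so the displacement remains bounded until $X$ hits a gate.

After that, on $\mathcal G$, each step takes time at least $cL$ by (2.2). So the displacement up to time $tL$ is at most $C(t+1)$. Lemma 3.3, bounded convergence and (5.5) give
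$$\limsup_{A\to\infty}\ \sup_x\mathbb E_x\,e^{p\cdot(X_{tL}-x)}\le C\sup_{s\le t}M(s),$$
with $C$ independent of $t$. Apply (5.3) and let $t\to\infty$ to obtain $\limsup\kappa_AL/A\le K(p)$.

The bounds on $K(p)$ follow from Lemma 3.1 and (2.8), which holds for every $p$. ∎

## 4 The Viscous F-equation in Three and Higher Dimensions

**Theorem 4.1.** *Let $n\ge3$ and $\eta>0$, and let $p$ be the third coordinate vector. There is a divergence free $V\in C^\infty(\mathbb T^n)$ of mean zero such that*
$$\liminf_{A\to\infty}\frac{\kappa_A(p)}A\le\eta,\qquad\limsup_{A\to\infty}\frac{\kappa_A(p)}A\ge1.$$

The flow has a hyperbolic periodic orbit that moves in the direction $p$. A thin twisted channel can lead its unstable manifold back onto its stable manifold. The diffusion then spends most of its time near the orbit at negligible cost. An arbitrarily small misalignment of the channel removes this advantage once the noise is small enough. We open and misalign infinitely many channels in turn.

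The local modifications are plugs in the spirit of Wilson [Wi]. Alternating smaller and smaller perturbations is a familiar device, used for example in [AK, Zh].

### 4.1 A Class of Flows

Write points of $\mathbb T^3$ as $(x,z)$ with $x\in\mathbb T^2$.

• **(Base flow).** Fix $H\in C^\infty(\mathbb T^2)$ with a figure eight separatrix, as follows. On a square $B_{3r}$, in Euclidean coordinates, $H=uv$ and $D^\perp H=(u,-v)$. The homoclinic orbit $\Gamma_+$ leaves along the positive $u$-axis and returns along the positive $v$-axis. The orbit $\Gamma_-$ does the same along the negative axes. A nearby orbit that arrives along $\Gamma_+$ therefore leaves along $\Gamma_+$ if $H>0$, and along $\Gamma_-$ if $H<0$.

On each of $\Gamma_\pm$, away from $B_{3r}$, fix a flow box with area preserving coordinates $(s,h)$. In it $h=H\in(-4h_*,4h_*)$ and $D^\perp H=\partial_s$. We take $h_*$ so small that all these levels follow the figure eight.

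Let $\rho^2\le h_*/10$; the number $\rho$ is fixed in Lemma 4.1. Choose a smooth function $w(x)\le\frac15$ of mean zero that equals $\frac15$ near the saddle. Outside $B_\rho$ we require $w\le0$, with $w=0$ near $\Gamma_\pm$ and on the flow boxes. We start from the field $(D^\perp H,w)$ and modify it over the two flow boxes.

• **(Walls).** A *profile* is a smooth nondecreasing function $g$ with $g(h)=h$ for $|h|\ge2h_*$. Fix a compact $s$-interval $I$ inside the flow boxes. Fix also a cutoff $a(s)\in[0,1]$, supported in the interior of $I$ and equal to $1$ on an interval $I'$. Put
$$\mathcal H=h+a(s)(g(h)-h),\qquad U_g=\mathcal H_h\,\partial_s-\mathcal H_s\,\partial_h.$$
The field $U_g$ is divergence free and conserves $\mathcal H$. Over $I'$ it equals $g'(h)\partial_s$.

If $b$ is a critical value of $g$, then $g'^2\le2\|g''\|_\infty|g-b|$. So a $\delta$-path on the level $\mathcal H=E+O(\delta)$ needs time at least
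$$c\,(|E-b|+O(\delta))^{-1/2}\tag{4.1}$$
to cross $I'$. The constant $c$ depends on $g$ only through a bound for $\|g''\|_\infty$.

On $\Gamma_-$ we replace $\partial_s$ by $U_{g_-}$, for a profile $g_-$ specified below.

• **(Channels).** Let $J_0,\dots,J_m$ be disjoint closed arcs of the $z$-circle, none of them the whole circle. Let $\varphi_j\ge0$ be a smooth function of integral one, supported in the interior of $J_j$. Given weights $\nu_j>0$ with sum one, put
$$\psi(z)=\int_0^z\sum_j\nu_j\varphi_j,\qquad\Psi=z+\chi(s,h)(\psi(z)-z).$$
Here $\chi\in[0,1]$ is a fixed cutoff in the flow box of $\Gamma_+$, equal to $1$ on $\mathcal R=I\times[-3h_*,3h_*]$.

On $\Gamma_+$ we replace $\partial_s$ by $\Psi_z\partial_s-\Psi_s\partial_z$. This field conserves $h$ and $\Psi$. Over $\mathcal R$ it equals $\sum_j\nu_j\varphi_j(z)\partial_s$, so the flow runs in channels separated by fluid at rest.

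In channel $0$ we replace $\partial_s$ by $U_{g_0}$, where $g_0$ is a profile that vanishes on an interval. The arc $J_0$ and the functions $\varphi_0,g_0$ are fixed once and for all.

• **(Twists).** For $j\ge1$ write $J_j=[z_j-4\epsilon,z_j+4\epsilon]$, where $\epsilon=\epsilon_j<h_*/4$. Take $\varphi_j$ even about $z_j$ and supported in $|z-z_j|\le\epsilon$. Take an odd profile $g_j$ with $g_j'(0)>0$ and $g_j=h_*$ on $[\epsilon,4\epsilon]$. We modify channel $j$ in three stages.

1. Replace $\partial_s$ by $U_{g_j}$. Over $I'$ the field is now $\nu_jg_j'(h)\varphi_j(z)\partial_s$. The levels $|\mathcal H|<h_*$ run through the *tube* $\{|h|,|z-z_j|\le\epsilon\}$, which is surrounded by fluid at rest.
2. Push the field in the tube forward by the map that rotates $(h,z-z_j)$ through an angle $\vartheta(s)$. The angle goes smoothly from $0$ to $\pi$ inside $I'$. This map preserves volume. The result is smooth because $g_j'\varphi_j$ is invariant under a half turn.
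3. Translate the field of channel $j$ over $\mathcal R$ by $-b_j/2$ in $h$, where $0\le b_j\le h_*/10$.

An orbit that crosses channel $j$ on a level $E$ with $|E|<h_*/2$ comes out on the level
$$-E-b_j.\tag{4.2}$$

The resulting field $V$ is smooth and divergence free. Its horizontal mean is zero, because the modifications lie over discs in $\mathbb T^2$. Its vertical mean is zero, because $\int\Psi_s=0$ and the vertical velocity in a tube is odd under the half turn. Extend $\Psi$ by $z$ outside the flow box. Then $V\cdot D\Psi=w$ outside the tubes, and $V\cdot D\Psi=O(\nu_j^2)$ in tube $j$.

**Definition 4.1.** Fix $C_0>\|g_0''\|_\infty$. A field of the above form is *admissible* if:

- $b_j>0$ for $1\le j\le m$;
- $g_-$ vanishes on an interval, has every $-b_j$ as a critical value, and satisfies $\|g_-''\|_\infty<C_0$;
- $|V\cdot D\Psi|<\eta$ in the tubes.

The choice $m=0$, $g_-=g_0$ is admissible.

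### 4.2 Misaligned and Aligned Channels

**Lemma 4.1.** *If $\rho$ is small enough, every admissible field satisfies $\limsup_{A\to\infty}\kappa_A/A\le2\eta$.*

*Proof.* Let $T=L^2$. On the event $\mathcal G$, let $\xi$ be the $\delta$-path of the Appendix, restricted to $[0,T]$. Since $\Psi-z$ is bounded,
$$p\cdot[\xi]\le C+\eta T+\tfrac15\,(\text{time spent by }\xi\text{ over }B_\rho).\tag{4.3}$$

A $\delta$-path that has a point at distance more than $\delta$ from the support of $V$ never moves by more than $\delta$. So we may assume that $\xi$ does not cross the fluid at rest between channels or around a tube. Its level is then conserved up to $O(\delta)$, apart from the jumps (4.2). Constants in $O(\delta)$ may depend on $V$.

We group passages into *blocks*. A block begins with a passage that meets $B_\rho$; this may be a partial passage starting at time $0$. The block ends when the path has next crossed a wall, either on $\Gamma_-$ or in channel $0$. Let $E_1,E_2,\dots$ be the levels of its passages, and put $E_*=\min|E_i|$. Then $E_*\le|E_1|\le\rho^2+O(\delta)$.

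We claim that a block has at most three passages, and that it meets its wall within $E_*+O(\delta)$ of a critical value. Both walls have the critical value $0$, so the claim is clear if a wall follows the first passage. Otherwise the path crosses a tube $j$ and arrives along $\Gamma_+$ on the level $E_2=-E_1-b_j+O(\delta)$. There are two cases.

*Case 1: it leaves along $\Gamma_-$.* The critical values $0$ and $-b_j$ of $g_-$ are at distances $|E_2|$ and $|E_1|+O(\delta)$ from its level. The claim holds.

*Case 2: it leaves along $\Gamma_+$.* Then $E_2\ge-O(\delta)$, and so $|E_1|\ge|E_2|$ for large $A$. If the path takes channel $0$, the claim holds. If it takes a tube $i$, then $E_3=-E_2-b_i+O(\delta)\le-b_i/2$. It must then leave along $\Gamma_-$, and Case 1 applies to $E_2$ and $E_3$.

By (4.1), a block with $E_*<\sqrt\delta$ cannot be completed by time $T$. In a completed block, the passages take total time at most $3\log(1/E_*)+C$, by (2.3). The wall takes time at least $cE_*^{-1/2}$. These constants $c,C$ depend only on the fixed data, and not on $\rho$ or on the admissible field.

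Choose $\rho$ so small that $3\log(1/E)+C\le\eta cE^{-1/2}$ for $0<E\le2\rho^2$. The completed blocks then spend time at most $\eta T$ over $B_\rho$. The last, incomplete block spends time at most $3\Theta$ there, where $\Theta$ is the longest stay of $X$ over $B_{2r}$ before time $T$.

Over $B_{2r}$ we have $du=u\,dt+\sqrt{2/A}\,dW$. After a time $t\ge1$, the solution of this equation is Gaussian with standard deviation at least $cA^{-1/2}e^t$. Applying the Markov property at integer times gives
$$\mathbb P(\Theta>t+1)\le CT\sqrt A\,e^{-t},\qquad\text{so}\qquad\mathbb E\,e^{3\Theta/5}\le CT\sqrt A.$$
By (4.3), (5.3) and (5.5), $\kappa_A/A\le2\eta+O(L/T)$. ∎

**Lemma 4.2.** *If $m\ge1$ and $b_m=0$, then $\liminf_{A\to\infty}\kappa_A/A\ge\frac15$.*

*Proof.* Start $X$ in $\mathcal S=\{v=r,\ |u|\le RA^{-1/2}\}\times\mathbb T$, where $R$ is chosen below. While $X$ stays over $B_{3r}$,
$$u_t=e^t\Big(u_0+\sqrt{2/A}\int_0^te^{-s}dW^1_s\Big),\qquad v_t=re^{-t}+\sqrt{2/A}\int_0^te^{s-t}dW^2_s.$$
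At time $L/2$, the first formula gives $\zeta+o(1)$ in probability. Here $\zeta$ is Gaussian, with variance one and mean in $[-R,R]$. The second formula is independent of the first. It gives $|v_{L/2}|\le C_1A^{-1/2}$ with probability at least $\frac12$, where $C_1$ does not depend on $R$.

Choose $\rho'$ so that $w=\frac15$ on $B_{\rho'}$, and put $P=[e^{-11}\rho',e^{-1}\rho']$. Suppose that $\zeta\in P$. Outside an event of probability $o(1)$, $X$ then enters $B_{\rho'}$ along the $v$-axis and stays over it until time $L/2$. Its height at that time is $\bar z+o(1)$, where $\bar z=z_0+L/10+O(1)$ is deterministic.

The orbit through $(u,v,z)=(\zeta,0,\bar z)$ reaches the flow box of $\Gamma_+$ on the level $0$. Its height there is $\bar z-\frac15\log\zeta+\text{const}$. If this height lies in the open set $\psi(\{\varphi_m>0\})$ modulo one, the orbit crosses channel $m$ in finite time. Since $b_m=0$, it then returns to $\{v=r,\ u=0\}$.

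Fix a closed arc inside that open set. The orbits that start in $P\times\{0\}\times\mathbb T$ and arrive in this arc form a compact family. They return to $\{v=r\}$ transversally, within a bounded time.

As $\zeta$ ranges over $P$, the arrival height goes twice around the circle. So with probability at least $c(R)>0$, the point $X_{L/2}$ lies within $C_1A^{-1/2}$ of the initial point of an orbit of this family. By Gronwall's inequality, $X$ then returns to $\{v=r\}$ with $|u|\le C_2A^{-1/2}$, with conditional probability at least $\frac12$. The constant $C_2$ does not depend on $R$, so we may take $R=C_2$.

Thus, with probability at least $c>0$, $X$ returns to $\mathcal S$ by time $L/2+C$ with vertical displacement at least $L/10-C$. The lemma follows from (5.4). ∎

**Proof of Theorem 4.1.** It suffices to treat $n=3$, since adding trivial coordinates does not change $\kappa_A(p)$. Fix $\rho$ as in Lemma 4.1, and let $V_1$ be admissible. Given an admissible field $V_i$, proceed as follows.

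1. By Lemma 4.1, choose $A_i\ge i$ with $\kappa_{A_i}/A_i<3\eta$.
2. Add a channel in an unused arc, with $b=0$ and a small weight $\nu$ taken from $\nu_0$. The field changes by $O(\nu)$ in every $C^k$ norm. By Lemma 4.2, choose $A_i'\ge i$ with $\kappa_{A_i'}/A_i'>\frac15-\frac1i$ for the new field.
3. Give the new channel a small $b>0$, and replace $g_-$ by $g_--b\omega$. The field changes by $O(b)$ in every $C^k$ norm. Call it $V_{i+1}$.

In the third step, $\omega$ is a smooth bump chosen as follows. It rises from $0$ to $1$ on an interval where $g_-'>0$, $g_-<0$, and $g_->-b_j$ for all earlier $j$. It stays equal to $1$ until a point inside the interval $\{g_-=0\}$. It then falls to $0$ strictly inside that interval.

For small $b$, the function $g_--b\omega$ is a profile that vanishes on an interval. It keeps the critical values $-b_j$ and acquires the critical value $-b$. So $V_{i+1}$ is admissible when $\nu$ and $b$ are small.

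For fixed $A$, the maximum principle applied to (1.3) shows that $\kappa_A$ is continuous in $V$ for the uniform norm. We may therefore choose $\nu$, and then $b$, so small that all the strict inequalities obtained so far persist and $\|V_{i+1}-V_i\|_{C^i}\le2^{-i}$.

The limit $V$ is smooth, divergence free and of mean zero. It satisfies $\kappa_{A_i}/A_i\le3\eta$ and $\kappa_{A_i'}/A_i'\ge\frac15-\frac1i$ for all $i$. Carry out the construction with $\eta/15$ in place of $\eta$. Then $5V$ has the stated properties. ∎

## 5 Appendix: Control and Probabilistic Bounds

These facts are standard and hold in every dimension. Integration over $\mathbb T^n$ shows that $\alpha_A,\beta_A,\kappa_A\ge0$.

• **G-equation.** Let $\xi$ be a loop of duration $t$ with $|\dot\xi-V(\xi)|\le1/A$. Integrating $(p+D\phi)\cdot\dot\xi$ along it and using (1.1) gives
$$\alpha_A(p)/A\ge p\cdot[\xi]/t.\tag{5.1}$$

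• **F-equation.** Apply the Lax–Oleinik formula at a minimum point of a periodic corrector. For each $T>0$, this gives a curve $\xi$ on $[0,T]$ with
$$T\beta_A/A\le p\cdot[\xi]-\frac A4\int_0^T|\dot\xi-V(\xi)|^2.$$
Since $\beta_A\ge0$, the Cauchy–Schwarz inequality shows that
$$\beta_A(p)/A\le p\cdot[\xi]/T\quad\text{for some }CTA^{-1/2}\text{-path }\xi\text{ of duration }T.\tag{5.2}$$

• **Viscous F-equation.** Let $dX=V(X)\,dt+\sqrt{2/A}\,dW$. By the Hopf–Cole transform and duality, there is a positive periodic $g$ such that $e^{p\cdot x}g$ is an eigenfunction of $\Delta+AV\cdot D$ with eigenvalue $\kappa_A(p)$. So $e^{p\cdot X_t-\kappa_At/A}g(X_t)$ is a martingale. Starting at a maximum point of $g$ gives
$$\frac{\kappa_A}A\le\frac1T\log\sup_x\mathbb E_x\,e^{p\cdot(X_T-x)}.\tag{5.3}$$

Let $\mathcal S\subset\mathbb T^n$ be closed and nonempty. Suppose that for each $x\in\mathcal S$ there is a stopping time $\tau\le T$ with $\mathbb E_x[e^{p\cdot(X_\tau-x)};X_\tau\in\mathcal S]\ge\Lambda>0$. Optional stopping gives $g(x)\ge e^{-\kappa_AT/A}\Lambda\inf_{\mathcal S}g$. Hence
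$$\kappa_A/A\ge T^{-1}\log\Lambda.\tag{5.4}$$

• **The diffusion is close to a $\delta$-path.** Let $\mathcal G=\{\sup_{t\le L^4}|W_t|\le L^8\}$ and $\delta=A^{-1/2}L^{13}$. The curve $\xi=X-\sqrt{2/A}\,W$ satisfies $\dot\xi=V(X)$. On $\mathcal G$, for large $A$, it is therefore a $\delta$-path on $[0,L^4]$ with $|X-\xi|\le\delta$. Since $\mathbb P(\mathcal G^c)\le Ce^{-cL^{12}}$, the Cauchy–Schwarz inequality gives
$$\sup_x\ \sup_{t\le L^4}\mathbb E_x\big[e^{p\cdot(X_t-x)};\mathcal G^c\big]\to0.\tag{5.5}$$

## 6 Concluding Remarks

In two dimensions, periodic orbits govern the front speeds at order $A$. When all their rotation vectors vanish, heteroclinic cycles govern the G and F speeds at order $A/\log A$, through one explicit constant. For nondegenerate flows, the viscous F-equation has the same order with a constant of its own. From dimension three on, even its linear growth rate may fail to exist.

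We have not shown that $\kappa_A\log A/A$ converges for degenerate planar flows with $d(p)>0$. We also do not know whether $\eta$ can be removed from Theorem 2.1 (iii), or whether Theorem 4.1 holds for a real analytic flow.
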